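\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\rr}{\mathbb R}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\op}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wdh}{\widehat}
\newcommand{\diag}{\operatorname{diag}}

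\begin{document}

\title{A Necessary and Sufficient Condition for Almost Sure Stabilization of
Regime-switching Linear Systems with a Hidden Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns noisy linear control systems whose coefficients are
modulated by a hidden Markov chain. Earlier work gave sufficient conditions for
almost sure stabilization and, under a rank condition on the modes, a criterion
for mean-square stabilization. We determine the smallest pathwise exponential
growth rate that an adaptive control can achieve, and show that it is attained.
This gives a necessary and sufficient condition for almost sure stabilization,
with no assumption on the coefficients or on the chain. Solvability of the
coupled Riccati equations alone turns out to be insufficient. For irreducible
chains whose controlled modes have distinct transfer functions, we also show
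that a moment of order $p>1$ can be kept bounded exactly when $p<p_*$, the
critical order of the noise-free observed system. If $p_*>1$, the optimal growth
of the running maximum is $t^{1/p_*+o(1)}$.

\bigskip\noindent{\bf Key words.} Adaptive control, hidden Markov chain, Lyapunov
exponent, probing, almost sure stabilization.

\bigskip\noindent{\bf Abbreviated title.} A Criterion for Almost Sure Stabilization
\end{abstract}

\section{Introduction}
This paper studies the sample paths of the control system
\begin{equation}\label{sys}
dX(t)=[A_{\al(t)}X(t)+B_{\al(t)}U(t)]\,dt+dW(t),
\end{equation}
in which the state $X$ is observed and the finite Markov chain $\al$ is not.
Such models describe plants subject to unannounced failures or changes of
environment. We ask when some control based on $X$ achieves
\begin{equation}\label{as}
\limsup_{t\to\infty}\frac1t\log|X(t)|\le0\qquad\hbox{a.s.},
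\end{equation}
and how slowly the paths can then be made to grow.

For an observed chain with generator $(\pi_{ij})$, mean-square stabilizability
amounts to the existence of positive definite solutions of
\begin{equation}\label{ric}
A_i'P_i+P_iA_i-P_iB_iR^{-1}B_i'P_i+\sum_j\pi_{ij}P_j+Q=0,
\end{equation}
where $Q,R>0$; see \cite{FL,JC}. For a hidden chain, second-moment bounds under
controls built on the Wonham filter were obtained in \cite{CZ,DB}, and
sampled-data controls were studied in \cite{TZ}. Bercu, Dufour and Yin
\cite{BDY} established \eqref{as} for the filter-based control when the chain is
irreducible, \eqref{ric} is solvable, and
\begin{equation}\label{small}
Q-\tfrac12(P_iB_i-P_jB_j)R^{-1}(P_iB_i-P_jB_j)'>0\qquad\hbox{for all }i,j.
\end{equation}
The strongest result known to us is due to Guo \cite{Guo}, who builds on the
discrete-time work \cite{XG}. It assumes irreducibility and the existence of a
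matrix $L$ such that
\begin{equation}\label{rank}
\bigl(A_i-A_j-(B_i-B_j)L,\ A_i-B_iL\bigr)\ \hbox{ is an observable pair for all }i\ne j.
\end{equation}
It states that $\dE|X(t)|^2$ can then be kept bounded if and only if \eqref{ric}
is solvable.

These results do not characterize \eqref{as}, for two reasons. First, switching
produces heavy tails \cite{BGM,SY}, so a system may satisfy \eqref{as} although
its second moment cannot be kept bounded. Second, without a condition like
\eqref{rank} some modes cannot be told apart, and one must find out exactly how
much a controller is able to learn.

We identify an observation process that does not depend on the control, contains
everything any controller can learn, and can be recovered approximately by
probing. Let $\la_*$ be the best Lyapunov exponent of the noise-free system under
this observation. Our main result, Theorem~\ref{main}, shows that the best
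exponent of $1+|X(t)|$ is $\max(\la_*,0)$ and that it is attained. Thus
\eqref{as} can be achieved if and only if $\la_*\le0$. Neither
\eqref{ric}--\eqref{rank} nor irreducibility is assumed; the removal of
irreducibility was raised as a question in \cite{BDY}. An example shows that
\eqref{small} cannot simply be deleted from the theorem of \cite{BDY}. We then
work under a condition strictly weaker than \eqref{rank}, extend the criterion of
\cite{Guo} to all moments of order $p>1$, and replace \eqref{as} by the optimal
power of $t$.

Section 2 sets up the problem and defines $\la_*$. Section 3 proves the lower
bound, and Section 4 constructs a control attaining it. Section 5 treats moments
and polynomial rates. Section 6 collects some remarks. Two technical proofs are
placed in the appendices.

\section{Formulation and Preliminary}
\subsection{Problem Setup}
The chain $\al$ has state space $\M=\{1,\dots,m\}$ and generator
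$\Pi=(\pi_{ij})$. It is independent of the standard $\rr^n$-valued Brownian
motion $W$. The matrices $A_i\in\rr^{n\times n}$, $B_i\in\rr^{n\times d}$ and
$\Pi$ are known. We write $\dP_{x,i}$ for the law with $X(0)=x$, $\al(0)=i$, and
$\F_t$ for the past of all the processes involved. A prime denotes transposition,
$\|\cdot\|$ is the operator norm, and $a=\max_i\|A_i\|$. The transition matrix of
$\dot\xi=A_{\al(t)}\xi$ is $\Gamma(t,s)$. The letters $C,c$ denote positive
constants that may change from line to line.

A control law is a Borel nonanticipative functional $U(t)=u(t,X)$. It is
\emph{admissible} if, for every initial pair, \eqref{sys} has a nonexplosive
strong solution with $U$ locally integrable, and pathwise uniqueness holds for
almost every frozen path of $\al$. Put
\[
\chi=\limsup_{t\to\infty}\frac1t\log(1+|X(t)|),
\]
so that \eqref{as} means $\chi=0$ a.s. The system is \emph{almost surely
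stabilizable} if some admissible law achieves this from every initial pair.

\para{Problem statement.}
\begin{enumerate}
\item Find the least value of $\chi$ over admissible laws.
\item Find which moments can be kept bounded, and the least power of $t$ that
bounds the paths.
\end{enumerate}

\subsection{Preliminary}
From here to the end of Section 4.1 the chain is irreducible, with stationary
distribution $\nu$. Let $\cN$ be the largest subspace of $\rr^n$ such that
$A_i'\cN\subset\cN$ and $B_i'\cN=0$ for all $i$. Call a subspace $\mathcal V\subset\cN$
\emph{passive} if it is invariant under every $A_i'$ and
\[
\lim_{t\to\infty}\frac1t\log\bigl\|\Gamma(t,0)'|_{\mathcal V}\bigr\|<0 .
\]
By Kingman's theorem this limit exists and is a.s.\ constant. A sum of passive
subspaces is passive, so there is a largest one, $\cS$. The space $\cE=\cS^\perp$
is invariant under every $A_i$ and contains the range of every $B_i$. Let $S$ and
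$P=I-S$ be the orthogonal projections onto $\cS$ and $\cE$. Define
\[
\theta_i=(A_iP,B_i),\qquad\theta(t)=\theta_{\al(t)},\qquad Z(t)=SX(t),
\]
and let $Y$ solve
\begin{equation}\label{Y}
dY=A_{\al}SY\,dt+dW,\qquad Y(0)=Z(0).
\end{equation}
Since $SA_i=SA_iS$ and $SB_i=0$, we have $Z=SY$, and \eqref{sys} becomes
\begin{equation}\label{red}
dX=[A_\al PX+B_\al U]\,dt+dY.
\end{equation}
The pair $(\theta,Y)$ does not depend on the control, and the coefficients of
\eqref{red} depend only on $\theta$. By the \emph{data after $s$} we mean the paths
$\theta(s+\cdot)$ and $Z(s)+Y(s+\cdot)-Y(s)$. Their conditional law given $\F_s$
depends only on $(\al(s),Z(s))$.

Let $\dP_*$ denote the stationary regime, in which $\al$ is stationary on $\rr$
and $Z(t)=\int_{-\infty}^tS\Gamma(t,s)\,dW(s)$. The integral converges because
$\cS$ is passive. We use two facts.
\begin{itemize}
\item[(F1)] Every nonzero time shift is ergodic under $\dP_*$, since $\al$ and the
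increments of $W$ are independent and mixing.
\item[(F2)] From any starting point, the law of $(\al(1),Z(1))$ is equivalent to
its stationary law. Indeed, on each $\{j\}\times\cS$ both are nonzero mixtures of
nondegenerate Gaussian laws.
\end{itemize}

\begin{defn}\label{deflam}\rm
A \emph{gain} is an $\rr^{d\times n}$-valued process $K$ that is progressively
measurable for the filtration of $(\theta,Y)$. Let $\Psi_K$ solve
\begin{equation}\label{Psi}
\dot\Psi=A_\al\Psi+B_\al K,\qquad\Psi(0)=P.
\end{equation}
With the infimum over integers $T\ge1$ and gains such that
$\dE_*\int_0^T\|K\|\,dt<\infty$, set
\[
\la_*=\inf_{T,K}\frac1T\,\dE_*\log\|\Psi_K(T)\|\in[-\infty,\infty),
\qquad\la_*^+=\max(\la_*,0).
\]
For a reducible chain, each closed irreducible class $\cC$ has its own constant
$\la_*(\cC)$, and we set $\la_*=\max_\cC\la_*(\cC)$.
\end{defn}

Note that $P\Psi_K=\Psi_K$, so $\Psi_K$ is also adapted to $(\theta,Y)$.

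\begin{rem}\rm
If $\cN=0$, then $P=I$ and $Y=W$ carries no information about $\al$. In this case
$\la_*$ refers to the noise-free system with $(A_{\al(t)},B_{\al(t)})$ observed.
If all $B_i=0$, then $\la_*^+$ is the positive part of the top Lyapunov exponent
of $\Gamma$. A general criterion must therefore involve a quantity of this kind.
\end{rem}

\section{Lower Bound}
We first show that no controller learns more than $(\theta,Y)$.

\begin{lem}\label{adapt}
For a given admissible law and initial pair, $X$ and $U$ are a.s.\
nonanticipative functionals of $(\theta,Y)$.
\end{lem}

\para{Proof.} Fix $t$ and freeze a path $\beta$ of the chain on $[0,t]$. By
\eqref{Y}, $W$ is a nonanticipative functional of $Y$, so $X=G_\beta(Y)$ on
$[0,t]$. The law of $Y$ on $[0,t]$ is equivalent to Wiener measure started at
$Sx$, whatever $\beta$ is. If $\beta$ and $\tilde\beta$ give the same path of
$\theta$, they give the same equation \eqref{red}. Hence $G_{\tilde\beta}(Y)$ also
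solves the closed-loop equation for $\beta$. By uniqueness,
$G_\beta=G_{\tilde\beta}$ Wiener-a.e., provided $\beta,\tilde\beta$ lie outside a
null set. Thus $X$, and with it $U$, is determined on $[0,t]$ by $(\theta,Y)$ on
$[0,t]$. \qed

\begin{thm}\label{lower}
For every admissible law and every initial pair, $\chi\ge\la_*^+$ a.s.
\end{thm}

\para{Proof.} We may assume $r=\dim\cE\ge1$. Let $\la>0$ and suppose that
$\dP_{x,i}(\chi<\la)>0$. We must show that $\la_*\le\la$.

\para{Step 1.} We remove the noise by subtracting shifted copies of the solution.
Write $X=\mathsf x(\theta,Y)$ and $U=\mathsf u(\theta,Y)$ as in
Lemma~\ref{adapt}. Call a pair of paths \emph{good} if, for this pair,
$\mathsf u$ is locally integrable, $(\mathsf x,\mathsf u)$ solves \eqref{red} from
$x$, and $\sup_te^{-\la t}|\mathsf x(t)|<\infty$. Under $\dP_*$, define for
$v\in\cE$
\[
Y^v(t)=Y(t)+(1-t)^+(Sx-Z(0))+\int_0^{t\wedge1}\Gamma(s,0)v\,ds .
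\]
The vector $\Gamma(s,0)v$ lies in $\cE$ and depends only on $\theta$, so $Y^v$ is
adapted to $(\theta,Y)$. It solves \eqref{Y} from $Sx$ with $W$ replaced by
$W+w$, where $w$ is Lipschitz, constant after time 1, and determined by
$(\al,Z(0))$. By the Cameron--Martin theorem, given $\al(0)=i$, the law of
$(\al,Y^v)$ on the whole half-line is equivalent to that of $(\al,Y)$ under
$\dP_{x,i}$. So $(\theta,Y^v)$ is good with positive probability, for every $v$.

Let $\kappa$ be the standard Gaussian measure of the random set of
$v\in\cE$ for which $(\theta,Y^v)$ is good. Then $\dE_*\kappa>0$, hence
$\dE_*\kappa^{r+1}>0$. By Fubini's theorem there are affinely independent
$v_0,\dots,v_r\in\cE$ such that, with positive probability, all the pairs
$(\theta,Y^{v_l})$ are good. Define a gain by $KS=0$ and
\[
K(v_l-v_0)=\mathsf u(\theta,Y^{v_l})-\mathsf u(\theta,Y^{v_0}),\qquad1\le l\le r.
\]
When all the pairs are good, subtraction of the equations \eqref{red} gives
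\[
\Psi_K(t)(v_l-v_0)=\mathsf x(\theta,Y^{v_l})(t)-\mathsf x(\theta,Y^{v_0})(t)
+(1-t)^+\Gamma(t,0)(v_l-v_0).
\]
Hence there are a constant $C$ and a deterministic increasing function $b$ such
that, with positive probability,
\begin{equation}\label{test}
\int_0^t\|K\|\,ds\le b(t)\quad\hbox{and}\quad\|\Psi_K(t)\|\le Ce^{\la t}
\qquad\hbox{for all }t .
\end{equation}

\para{Step 2.} We raise this probability to one. A \emph{trial} launched at an
integer time $s$ applies the zero gain on $[s,s+1]$. It then applies
$K\Psi(s+1)$, with $K$ computed from the data after $s+1$, and is abandoned as
soon as \eqref{test} fails for these data. Given $\F_s$, it is never abandoned
with probability $g(\al(s),Z(s))$, where $g>0$ everywhere by (F2).

Choose $c>0$ so that $D=\{z:\min_jg(j,z)\ge c\}$ has positive stationary
probability. By (F1), $Z(s)\in D$ for infinitely many integers $s$. Launch a trial
at each such time at which none is running, and use the zero gain between trials.
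The probability that $k$ trials are abandoned is at most $(1-c)^k$. We obtain a
locally integrable gain, again called $K$, with
$\sup_te^{-\la t}\|\Psi_K(t)\|<\infty$ a.s.

\para{Step 3.} Given $\delta>0$, choose $C>1$ so that this supremum is below $C$
with probability at least $1-\delta$. Given $T$, choose $b$ with
$\dP_*(\int_0^T\|K\|\ge b)\le\delta$. Switch the gain off when $\|\Psi_K(t)\|$
reaches $Ce^{\la t}$ or $\int_0^t\|K\|$ reaches $b$. The new gain is integrable.
It gives $\|\Psi(T)\|\le Ce^{(\la+a)T}$ always, and $\|\Psi(T)\|\le Ce^{\la T}$
with probability at least $1-2\delta$. Therefore
$\la_*\le\la+2a\delta+T^{-1}\log C$. Let $T\to\infty$ and then $\delta\to0$. \qed

\section{Stabilization}
To attain the lower bound we estimate $(\theta,Y)$ from $X$. We add a probing
signal to the control, a classical device \cite{CL}, and select the mode with the
smallest residual, as in \cite{Guo,TZ,XG}. The difficulty is that feedback may
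cancel the effect of probing. We prevent this by rounding the state before it is
fed back.

\subsection{Auxiliary Results}
The first lemma says that every direction outside $\cS$ is reached by the control
or is excited without bound by the noise.

\begin{lem}\label{excite}
Let $w\in\rr^n$. The following hold $\dP_*$-a.s.
\begin{itemize}
\item[\rm(a)] If $w\notin\cN$, then $\int_{-\infty}^0|B_{\al(s)}'\Gamma(0,s)'w|^2ds>0$.
\item[\rm(b)] If $w\in\cN\setminus\cS$, then $\int_{-\infty}^0|\Gamma(0,s)'w|^2ds=\infty$.
\end{itemize}
\end{lem}

\para{Proof.} See Appendix A. \qed

\subsubsection*{The Control Law}
Fix $\la>\la_*^+$. There are $T$, $K$ and $\eta>0$ with
\begin{equation}\label{choice}
\dE_*\log(\eta+\|\Psi_K(T)\|)<\la T.
\end{equation}
The left side is continuous in $K$ for the norm $\dE_*\int_0^T\|K\|$. For a dyadic
$r>0$, call \emph{digits at time $r$} the variable $\theta(r)$ and the indicators
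$\ind_{\{Y_k(r)\le y\}}$, where $Y_k$ is a coordinate of $Y$ and $y$ is rational.
Approximate $K$ by delayed averages, and then condition on finitely many digits.
By martingale convergence we may assume the following: on each interval
$[t_l,t_{l+1})$ of a dyadic partition of $[0,T]$, the gain is constant in time and
is a function of finitely many digits at times $r<t_l$. In particular, it has
finitely many possible paths.

Let $h$ be a negative power of 2 such that $ah\le1$ and all these $r$ and $t_l$
are multiples of $h$. Divide time into \emph{blocks} $[kT,(k+1)T]$ and
\emph{cells} of length $h$. Write $\Delta_I$ for the increment over a cell $I$, and
put
\begin{equation}\label{est}
R_i(I)=\Delta_IX-\int_I(A_iX+B_iU)\,ds,\qquad
\hat\imath(I)=\mathop{\rm argmin}_{i\in\M}|R_i(I)|,
\end{equation}
with ties broken by the least index. Estimate $\theta$ at the left end of $I$ by
$\theta_{\hat\imath(I)}$. Estimate $\Delta_IY$ by
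$\Delta_IX-\int_I(A_{\hat\imath(I)}PX+B_{\hat\imath(I)}U)\,ds$ if this vector has
norm at most $h^{1/4}$, and by $0$ otherwise. Since $Z(kT)=SX(kT)$ is known, this
gives estimates of the digits of the data after $kT$, each available when it is
needed.

Let $K_k$ and $\wdh K_k$ be the gain $K$ evaluated at the true and at the
estimated digits of block $k$. Define
\begin{equation}\label{law}
U(kT+t)=\wdh K_k(t)\,[X(kT)]_\rho+\rho\,\zeta_k(t),\qquad0\le t<T.
\end{equation}
Here $[x]_\rho$ is $x$ rounded down to the lattice $\rho\mathbb Z^n$, and the
$\zeta_k$ are independent $\rr^d$-valued Brownian motions, independent of
everything else. This randomization will be removed later. In the next two
propositions we work under $\dP_*$, and $X(0)$ is any $\F_0$-measurable vector
with $SX(0)=Z(0)$.

\subsubsection*{Identification Bounds}
A cell $I$ is \emph{misread} if $\al$ is constant on $I$, say equal to $j$, and
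$\theta_{\hat\imath(I)}\ne\theta_j$. Let $M_k$ be the event that block $k$ contains
a misread cell.

\begin{prop}\label{ident}
Given $h$ and $\delta>0$, there are an integer $L$ and $\rho>0$, independent of
$X(0)$, such that $\dP_*(M_k\mid\F_{(k-L)T})\le\delta$ for all $k\ge L$.
\end{prop}

\para{Proof.} Put $s=(k-L)T$. Fix a cell $I=[t,t+h]$ of block $k$ and modes $i,j$
with $\theta_i\ne\theta_j$. All events below are intersected with
$\{\al\equiv j\hbox{ on }I\}$. Some row $(v',b')$ of $(A_j-A_i,\,B_j-B_i)$ has
$b\ne0$ or $v\notin\cS$. The corresponding entry of $R_i(I)-R_j(I)$ is
\begin{equation}\label{G}
G=\int_I(v'X+b'U)\,dr .
\end{equation}
As $R_j(I)=\Delta_IW$, the event $\hat\imath(I)=i$ forces $|G|\le2|\Delta_IW|$. So
it suffices to make $\dP_*(|G|\le M\mid\F_s)$ uniformly small for a given $M$.

Let $w=\int_0^he^{rA_j'}v\,dr$. Since $ah\le1$, the map $v\mapsto w$ is invertible,
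and it maps each of $\cS$ and $\cN$ onto itself. Note also that the conditional
law of $\al$ after $s$, given $\F_s$, is at most $1/\min_l\nu_l$ times its
stationary law.

Suppose first that $b=0$ and $v\in\cN\setminus\cS$. Then the control does not
affect $G$. Given $\F_s$ and $\al$, the variable $G$ is Gaussian with variance at
least $\int_s^t|\Gamma(t,r)'w|^2dr$. By Lemma~\ref{excite}(b), this tends to
infinity in probability as $L\to\infty$, which settles this case for every $\rho$.

Suppose now that $b\ne0$ or $v\notin\cN$. Let $\mathcal H=\F_s\vee\sigma(\al,W)$.
By variation of constants, $G=G_0+\int_s^{t+h}g'U\,dr$, where $G_0$ is
$\mathcal H$-measurable and
\begin{equation}\label{kernel}
g(r)=B_{\al(r)}'\Gamma(t,r)'w\quad(r<t),\qquad
g(r)=b+B_j'\int_0^{t+h-r}e^{uA_j'}v\,du\quad(r\in I).
\end{equation}
If $b\ne0$, then $g\ne0$ in $L^2$. If $v\notin\cN$, Lemma~\ref{excite}(a) shows
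that $g=0$ has arbitrarily small probability for large $L$. Fix $L$ large enough
for all the finitely many cases.

Write \eqref{law} as $U=U^\circ+\rho\zeta$. Given $\mathcal H$, the variable
$\int_s^{t+h}g'\zeta\,dr$ is Gaussian. Its standard deviation $\sigma$ depends only
on $\al$ and is positive when $g\ne0$. Choose $\sigma_0>0$ and $C_0$ so that the
events $\{0<\sigma<\sigma_0\}$ and $\{\sup_{[s,t+h]}|\zeta|>C_0\}$ have small
probability.

We claim that on $\{\sup_{[s,t+h]}|\zeta|\le C_0\}$ the path of $U^\circ$ on
$[s,t+h]$ belongs to an $\mathcal H$-measurable list of at most $N$ paths, where
$N$ is deterministic and does not depend on $\rho$. Indeed, once $U^\circ$ is
specified on $[s,lT)$, the state $X(lT)$ lies within $C\rho$ of an
$\mathcal H$-measurable point. This leaves a bounded number of values for
$[X(lT)]_\rho$. As $\wdh K_l$ has finitely many possible paths, the claim follows
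by induction over the $L+1$ blocks.

For each path in the list, the expression for $G$ is an $\mathcal H$-measurable
number plus $\rho\int g'\zeta$. A union bound on $\{\sigma\ge\sigma_0\}$ gives
\[
\dP_*\Bigl(|G|\le M,\ \sup_{[s,t+h]}|\zeta|\le C_0\Bigm|\mathcal H\Bigr)
\le\frac{NM}{\rho\sigma_0}.
\]
It remains to take $\rho$ large. \qed

\subsubsection*{Almost Sure Bounds}
\begin{prop}\label{growth}
One can choose $h$ and $\rho$ so that for every $\e>0$ there is a constant $C$,
independent of $X(0)$, with
\[
\dP_*\bigl(1+|X(t)|\le Ce^{\la t}(1+|X(0)|)\ \hbox{ for all }t\bigr)\ge1-\e .
\]
\end{prop}

\para{Proof.} Call a block with $J$ jumps of $\al$ \emph{calm} if the following
hold:
\begin{itemize}
\item no jump falls in a cell used to estimate a $\theta$-digit;
\item $|\Delta_IY|\le h^{1/4}$ for all its cells;
\item for each $Y$-digit used, the coordinate and the threshold differ by more
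than $2Jh^{1/4}$.
\end{itemize}
The events $O_k$ that block $k$ is not calm form a stationary sequence. We have
$\dP_*(O_0)\to0$ as $h\to0$, because $Y$ is locally H\"older continuous of order
$1/3$ and $Y(r)$ has a density for $r>0$. Outside $O_k\cup M_k$, equation
\eqref{red} shows that the estimate of $\Delta_IY$ is exact on cells without a
jump. On the other cells its error is at most $2h^{1/4}$. So all digits are
correct and $\wdh K_k=K_k$.

Let $\ell_k$ and $\hat\ell_k$ be the values of $\log(\eta+\|\Psi(T)\|)$ when
\eqref{Psi} is solved on block $k$ with $K_k$ and $\wdh K_k$. Both are bounded in
absolute value by a constant $c_0$ that does not depend on $h$ or $\rho$. By
\eqref{choice}, we can choose $\delta$ with $\dE_*\ell_0+4c_0\delta<\la T$. Then
choose $h$ with $\dP_*(O_0)\le\delta$, and take $L,\rho$ from
Proposition~\ref{ident}. Put $D_k=\ind_{M_k}-\dP_*(M_k\mid\F_{(k-L)T})$ for
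$k\ge L$, and $D_k=1$ for $k<L$. Then
\[
\hat\ell_k\le\mu_k:=\ell_k+2c_0(\ind_{O_k}+\delta+D_k).
\]
Along each residue class modulo $L+1$, the $D_k$ with $k\ge L$ are bounded
martingale differences. Let $\mu=\dE_*\ell_0+2c_0(\dP_*(O_0)+\delta)$, and choose
$\gamma>0$ with $\mu^++4\gamma<\la T$. By the ergodic theorem and Azuma's
inequality,
\[
\Xi=\sup_{k\ge0}\Bigl(\Bigl|\sum_{j<k}\mu_j-k\mu\Bigr|-\gamma k\Bigr)
\]
is finite, with a tail bound independent of $X(0)$. For $l\le k$ we get
$\sum_{j=l}^{k-1}\hat\ell_j\le(\mu^++2\gamma)k+2\Xi$.

Variation of constants in \eqref{sys} gives
\[
|X((k+1)T)|\le e^{\hat\ell_k}|X(kT)|+H_k,\qquad
\sup_{t\le T}|X(kT+t)|\le C|X(kT)|+H_k,
\]
where
$H_k=C\bigl(1+|Z(kT)|+\sup_{t\le T}|\zeta_k(t)|+\sup_{t\le T}|W(kT+t)-W(kT)|\bigr)$.
The sequence $\log(1+|Z(kT)|)$ is stationary and has integrable increments, so it
is $o(k)$ a.s.\ by the ergodic theorem. Hence $\Xi'=\sup_ke^{-\gamma k}H_k$ is
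finite, and it does not involve $PX(0)$. Iterating, we obtain
\[
|X(kT)|\le e^{2\Xi+(\mu^++2\gamma)k}\bigl(|X(0)|+k\,\Xi'e^{\gamma k}\bigr),
\]
and the proposition follows. \qed

\subsection{Stabilization}
\begin{thm}\label{main}
Let $A_i$, $B_i$ and $\Pi$ be arbitrary.
\begin{itemize}
\item[\rm(a)] There is an admissible law under which $\chi\le\la_*^+$ a.s.\ from
every initial pair.
\item[\rm(b)] If the chain starts in a closed irreducible class $\cC$, then
$\chi\ge\la_*(\cC)^+$ a.s.\ under every admissible law.
\end{itemize}
In particular, \eqref{sys} is almost surely stabilizable if and only if
$\la_*\le0$.
\end{thm}

\para{Proof.} Part (b) is Theorem~\ref{lower}. We prove (a).

\para{Step 1.} Suppose that the chain is irreducible. Take
$\la_j=\la_*^++1/j$. Let $C_j\ge1$ be the constant of Proposition~\ref{growth} for
$\la_j$ and $\e=2^{-j}$. Choose integers $0=s_1<s_2<\cdots$ such that
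$\log(C_1\cdots C_j)\le s_j/j$ for $j\ge2$. On $[s_j,s_{j+1})$ run the law for
$\la_j$, started afresh at $s_j$, and put
\[
\la(t)=\la_j,\qquad f(t)=C_1\cdots C_j\exp\int_0^t\la(s)\,ds .
\]
Then $t^{-1}\log f(t)\to\la_*^+$. By stationarity, Proposition~\ref{growth}
applies at each $s_j$. The Borel--Cantelli lemma gives $\sup_t|X(t)|/f(t)<\infty$
$\dP_*$-a.s.

Taking $X(0)=v+Z(0)$ with $v\in\cE$ arbitrary, we see that this bound holds
$\dP_{x,i}$-a.s.\ for every $i$ and Lebesgue-a.e.\ $x$. Precede the law by the zero
control on $[0,1]$. Since $X(1)$ has a density, the bound now holds from every
initial pair.

\para{Step 2.} For a general chain we cycle through finitely many laws, in the
manner of \cite{Mar}. Step 1 gives a law and an envelope $f_\cC$ for each closed
irreducible class $\cC$. This law is well defined whatever the chain does. Let
$N_\cC(x)$ be the least integer $N$ such that, under this law,
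\[
\dP_{x,i}\bigl(|X(t)|\le Nf_\cC(t)\hbox{ for all }t\bigr)\ge\tfrac12
\qquad\hbox{for all }i\in\cC .
\]
Run these laws in cyclic order, with fresh probing signals. A law started at time
$s$ is abandoned at the first integer time after the bound
$|X(s+t)|\le N_\cC(X(s))f_\cC(t)$ fails. The chain eventually enters some class
$\cC$. From then on, each start of the law of $\cC$ is final with conditional
probability at least $1/2$. So a.s.\ some law is never abandoned, and
$\chi\le\la_*^+$.

\para{Step 3.} By Fubini's theorem, we can freeze all the probing signals so that
$\chi\le\la_*^+$ holds $\dP_{x,i}$-a.s.\ for every $i$ and a.e.\ $x$. One more
initial unit of zero control extends this to every $x$. The resulting law is a
Borel functional of $X$. On each cell it is a bounded input determined at the
start of the cell, and bounded time intervals meet finitely many cells. Hence it
is admissible. \qed

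\begin{cor}\label{cor}
Let the chain be irreducible.
\begin{itemize}
\item[\rm(a)] Suppose that the $\theta_i$ are distinct. This holds if the $B_i$ are
distinct, or if the pairs $(A_i,B_i)$ are distinct and $\cN=0$. Then the least
value of $\chi$ is the same whether the chain is hidden or observed. It is zero if
\eqref{ric} has a positive definite solution.
\item[\rm(b)] If one pair $(A_i,B_i)$ is controllable, then \eqref{sys} is almost
surely stabilizable, whatever the other modes are.
\end{itemize}
\end{cor}

\para{Proof.} (a) Here $(\theta,Y)$ determines $(\al,W)$, so Lemma~\ref{adapt} and
Theorem~\ref{lower} also cover laws that use $\al$. If \eqref{ric} is solvable, the
gain $K=-R^{-1}B_\al'P_\al\Psi$ gives $\dE_*\|\Psi(t)\|^2\to0$, so $\la_*<0$.

(b) A deterministic gain gives $\Psi(1)=0$ on the event
$\{\al\equiv i\hbox{ on }[0,1]\}$, so $\la_*=-\infty$. \qed

\begin{exm}\label{ex}\rm
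We give a system for which \eqref{ric} is solvable, yet $\chi\ge1/4$ a.s.\ under
every admissible law. Let
\[
A_1=A_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
B_1=B_2=\begin{pmatrix}0\\1\end{pmatrix},\quad
A_{3,4}=\begin{pmatrix}2&\pm5\\0&-3\end{pmatrix},\quad B_3=B_4=0 .
\]
Every mode is left at rate 5. Mode 1 leads to 3, mode 2 leads to 4, and modes 3
and 4 lead to 1 or 2 with equal probability.

For the observed noise-free system put $y_\pm=x_1\pm x_2$. Use $u=\mp ky_\pm$ in
modes 1 and 2, and the forms $V_{1,2}=x_1^2+\e y_\pm^2$ and
$V_{3,4}=\frac12x_2^2+60y_\pm^2$. In mode 3 the generator applied to $V$ equals
$-\frac12x_2^2-10x_2y_+-55y_+^2+O(\e)|x|^2$, which is negative definite for small
$\e$. In mode 1 it equals $-2\e ky_+^2$ plus a form that does not involve $k$ and
reduces to $-\frac12x_1^2$ on $\{y_+=0\}$. This is negative definite for large $k$.
Modes 2 and 4 are symmetric. So the observed system is mean-square stabilizable,
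and \eqref{ric} is solvable.

For the hidden system, $\cN=0$ and $\theta$ does not separate modes 1 and 2. Repeat
any gain of Definition~\ref{deflam} on successive blocks. By the ergodic theorem,
the exponent of the resulting $\Psi$ is at most $T^{-1}\dE_*\log\|\Psi_K(T)\|$. Let
$\xi$ be the first column of $\Psi$, and suppose that $\al(0)\in\{1,2\}$. A sojourn
of length $\sigma$ in $\{1,2\}$, followed by one of length $s$ in $\{3,4\}$,
multiplies $\xi_1$ by
\[
e^{\sigma+2s}(1+\kappa\omega),\qquad\omega=\pm(1-e^{-5s}),
\]
where $\kappa=\xi_2/\xi_1$ at the end of the first sojourn. Given $\sigma$ and the
observations strictly before that instant, $\kappa$ is known and $\omega$ is
uniform on $[-1,1]$. The even function $g(\kappa)=\dE\log|1+\kappa\omega|$
decreases on $[0,1]$. For $\kappa\ge1$,
\[
g(\kappa)=\frac{(\kappa+1)\log(\kappa+1)+(\kappa-1)\log(\kappa-1)}{2\kappa}-1
\ge\frac{2\log2+\kappa-1-e^{-1}}{2\kappa}-1>-\frac12 .
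\]
So in each cycle the increment of $\log|\xi_1|$ has conditional mean at least
$\frac35-\frac12=\frac1{10}$. Its conditional variance is bounded uniformly in
$\kappa$, and a cycle has mean length $\frac25$. The strong law for martingales
gives $\la_*\ge\frac14$.
\end{exm}

\section{Growth Rates}
In this section the chain is irreducible. We compare \eqref{sys} with the observed
noise-free system
\begin{equation}\label{free}
\dot\xi=A_\al\xi+B_\al u,\qquad\xi(0)=x,\qquad u\hbox{ adapted to }\al .
\end{equation}
Call it \emph{$p$-stabilizable} if there are $T>0$ and a bounded process $K$,
adapted to $\al$, such that the solution of $\dot\Psi=A_\al\Psi+B_\al K$,
$\Psi(0)=I$, satisfies $\max_i\dE_i\|\Psi(T)\|^p<1$. Repeating $K$ on successive
blocks then makes $\dE_i\|\Psi(t)\|^p$ decay exponentially. By Jensen's inequality
and the boundedness of $\Psi(T)$, the set of such $p>0$ is an open interval
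$(0,p_*)$, where $0\le p_*\le\infty$. The condition $p_*>2$ is mean-square
stabilizability, that is, solvability of \eqref{ric}. We use the following
assumption.
\begin{itemize}
\item[(D)] If $i\ne j$ and $B_j\ne0$, then $A_i^kB_i\ne A_j^kB_j$ for some $k\ge0$.
\end{itemize}

\begin{rem}\rm
Condition (D) is strictly weaker than \eqref{rank}. If (D) fails, then
$B_i=B_j\ne0$ and $A_i=A_j$ on the controllable subspace of $(A_i,B_i)$. This
subspace is unobservable in \eqref{rank} for every $L$. On the other hand, (D)
holds for $A_1=A_2=\diag(1,-1,-1)$ and $B_1=-B_2=(1,0,0)'$, while every vector of
$\ker L$ with first coordinate zero is unobservable.
\end{rem}

\subsection{Auxiliary Results}
\begin{lem}\label{onestep}
Let $1<p<p_*$. There are $C_0$ and convex functions $V_i\ge0$, homogeneous of
degree $p$, with the following property. For every small $h$ there are Borel maps
$k_i$ with $|k_i(x)|\le C_0|x|$ such that, under the constant control $u=k_i(x)$,
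\begin{equation}\label{drop}
\dE_iV_{\al(h)}(\xi(h))\le V_i(x)-\tfrac12h|x|^p .
\end{equation}
\end{lem}

\para{Proof.} See Appendix B. \qed

The next lemma provides functions that no control can decrease on average. Its
first part is modelled on the extremal norms of Barabanov \cite{Bar}. Let
\[
\op^uF_i(x)=\nabla F_i(x)'(A_ix+B_iu)+\sum_j\pi_{ij}F_j(x)+\tfrac12\Delta F_i(x).
\]
For $p>1$ and $\e\ge0$, with the infimum over bounded controls in \eqref{free},
set
\[
V_i^T(x)=\inf_u\dE_i\int_0^Te^{-\e t}|\xi(t)|^pdt,\qquad
c_T=\max_{i,\,|x|=1}V_i^T(x).
\]

\begin{lem}\label{dual}
Suppose that $c_T\to\infty$, as is the case when $\e=0$ and $p\ge p_*$.
\begin{itemize}
\item[\rm(a)] There are seminorms $N_i$, not all zero, such that for all $i,x,t$ and
all bounded controls,
\begin{equation}\label{sub}
\dE_iN_{\al(t)}(\xi(t))^p\ge e^{\e t}N_i(x)^p .
\end{equation}
\item[\rm(b)] There are smooth convex functions $F_i$ with
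$0\le F_i\le C(1+|x|^p)$, $|\nabla F_i|\le CF_i^{1-1/p}$, and
$\op^uF_i\ge\e F_i+\frac14\Delta F_i$ for all $u$. For some $i_0$, we have
$\inf F_{i_0}>0$ and $\Delta F_{i_0}>0$ everywhere.
\end{itemize}
\end{lem}

\para{Proof.} Suppose that $\e=0$ and the increasing function $c_T$ is bounded.
Take nearly optimal controls for the basis vectors as the columns of $K$. This
gives $\int_0^T\sum_i\dE_i\|\Psi(t)\|^pdt\le C$ with $C$ independent of $T$. For
$T>C$ the integrand is below 1 somewhere, so $p<p_*$.

(a) By linearity of \eqref{free}, the functions $(V_i^T/c_T)^{1/p}$ are seminorms
bounded by $|x|$. Along a sequence $T\to\infty$ they converge locally uniformly to
seminorms $N_i$, not all zero. Concatenation of controls gives
\[
V_i^T(x)\le\dE_i\int_0^t|\xi|^pds+e^{-\e t}\dE_iV^T_{\al(t)}(\xi(t)).
\]
Divide by $c_T$ and pass to the limit.

(b) Put $f_i=N_i^p$. Differentiating \eqref{sub} at $t=0$ for a constant control
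gives
\[
\nabla f_i(y)'(A_iy+B_iu)+\sum_j\pi_{ij}f_j(y)\ge\e f_i(y)\qquad\hbox{for a.e. }y.
\]
Let $\omega$ be centered Gaussian with covariance $\kappa I$, where
$\kappa=1/(4a+1)$, and put $F_i(x)=\dE f_i(x+\omega)$. Substitute $y=x+\omega$ and
take expectations. By Gaussian integration by parts and convexity,
\[
\dE[\nabla f_i(x+\omega)'A_i\omega]=\kappa\operatorname{tr}(A_i\nabla^2F_i(x))
\le\tfrac14\Delta F_i(x).
\]
This proves the inequality for $\op^uF_i$. The gradient bound follows from
$|\nabla f_i|\le Cf_i^{1-1/p}$ and Jensen's inequality. Finally, let $N_{i_0}\ne0$.
Then $F_{i_0}\ge F_{i_0}(0)>0$ by symmetry and convexity. Also $\Delta F_{i_0}$ is
the convolution of a Gaussian density with the nonzero positive measure
$\Delta f_{i_0}$. \qed

\subsection{Moment Bounds}
For $p=2$, the next theorem gives the criterion of \cite{Guo} with \eqref{rank}
replaced by (D). Example~\ref{ex} shows that (D) cannot be omitted.

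\begin{thm}\label{moment}
Assume {\rm(D)} and let $p>1$. An admissible law with
$\sup_t\dE_{x,i}|X(t)|^p<\infty$ exists if and only if $p<p_*$. In that case it can
be chosen so that, for all $x,i,k$,
\begin{equation}\label{mom}
\dE_{x,i}\sup_{k\le t\le k+1}|X(t)|^p\le C(e^{-ck}|x|^p+1).
\end{equation}
\end{thm}

\para{Proof.} Let $p<p_*$, and take $V_i,k_i$ from Lemma~\ref{onestep} with $h$
small. On the cell $[lh,(l+1)h]$ use
\[
U(lh+t)=k_{\hat\imath_l}(x_l)+\rho_l\zeta(t),\qquad x_l=X(lh).
\]
Here $\hat\imath_0=1$, and $\hat\imath_l$ is the estimate \eqref{est} from the
preceding cell. We now choose $\zeta$ and $\rho_l$.

Let $i\ne j$ and $B_j\ne0$. For some row $(v',b')$ of $(A_j-A_i,\,B_j-B_i)$, the
kernel $g$ of \eqref{kernel} is nonzero on the cell. Otherwise $B_i=B_j$ and
$(A_j-A_i)A_j^kB_j=0$ for all $k$, contrary to (D). Choose a continuous function
$\zeta$ on $[0,h]$ such that $\Lambda_{ij}=\int g'\zeta\ne0$ for all these pairs.
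If $\al\equiv j$ on the cell, the variable \eqref{G} equals
$c_{ij}+\rho_l\Lambda_{ij}+\omega_{ij}$. Here $c_{ij}$ is a known function of
$(x_l,\hat\imath_l)$, and $\omega_{ij}$ is a fixed functional of the noise on the
cell.

Let $\rho_l\ge0$ be the least number such that $|c_{ij}+\rho_l\Lambda_{ij}|\ge M$
for all these pairs. Then $\rho_l\le\sum2M/|\Lambda_{ij}|$. Reading $i$ instead of
$j$ requires $|\omega_{ij}|+2|\Delta_IW|\ge M$. Choose $M$ so that these events have
total probability at most $h$. Let $e_l$ be the indicator of
$\{\hat\imath_l\ne\al(lh),\ B_{\al(lh)}\ne0\}$. Allowing for a jump in the cell, we
get $\dE[e_{l+1}\mid\F_{lh}]\le Ch$, with $C$ independent of $h$.

As in \cite{Guo}, we keep track of the moment on the mismatch event. A wrong index
changes the noise-free endpoint $\xi(h)$ by $O(h)|x_l|$, so it adds at most
$C_1h|x_l|^p$ to the left side of \eqref{drop}. If $B_{\al(lh)}=0$, it matters only
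after a jump, and adds $O(h^2)|x_l|^p$. Probing and noise add to $\xi(h)$ a vector
whose conditional moments are bounded by constants depending on $h$. Hence
$H_l=V_{\al(lh)}(x_l)+C_1he_l|x_l|^p$ satisfies
\[
\dE[H_{l+1}\mid\F_{lh}]\le H_l-(\tfrac12h-C_2h^2)|x_l|^p+C_h(1+|x_l|^{p-1}),
\]
where $C_1,C_2$ do not depend on $h$. Fix $h$ with $C_2h\le1/4$. By \eqref{drop},
$\frac12h|x_l|^p\le H_l\le C|x_l|^p$. So $\dE H_{l+1}\le(1-c)\dE H_l+C$. Since
$|U|\le C(1+|x_l|)$ on the cell, Gronwall's inequality gives \eqref{mom}.

Conversely, let $p\ge p_*$ and suppose that $\sup_t\dE|X(t)|^p<\infty$. Take $F$
from Lemma~\ref{dual} with $\e=0$, and put $\phi_k(r)=k(1-e^{-r/k})$. The
difference $\op^u\phi_k(F)-\phi_k'(F)\op^uF$ does not depend on $u$ and tends to
zero pointwise as $k\to\infty$. It is bounded by $C(1+|x|^p)$, by the gradient bound
and $|\phi_k''(r)|\le\min(1,1/r)$. Apply It\^o's formula to the bounded function
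$\phi_k(F)$ and let $k\to\infty$. By monotone and dominated convergence,
\[
\dE F_{\al(t)}(X(t))\ge\frac14\int_0^t\dE\,\Delta F_{\al(s)}(X(s))\,ds .
\]
For large $r$ and all large $s$, we have
$\dP(\al(s)=i_0,\,|X(s)|\le r)\ge\nu_{i_0}/2$. So the right side is unbounded, a
contradiction. \qed

\subsection{Almost Sure Bounds}
Put $X^*(t)=1+\max_{s\le t}|X(s)|$, and let $1/\infty=0$.

\begin{thm}\label{rate}
Suppose that $p_*>1$, which holds in particular when \eqref{ric} is solvable.
\begin{itemize}
\item[\rm(a)] Under every locally integrable $\F_t$-adapted control, even one that
uses $\al$, we have $\liminf_{t\to\infty}\log X^*(t)/\log t\ge1/p_*$ a.s.
\item[\rm(b)] Under {\rm(D)} there is an admissible law such that, from every
initial pair,
\[
\lim_{t\to\infty}\frac{\log X^*(t)}{\log t}=\frac1{p_*}\qquad\hbox{a.s.}
\]
\end{itemize}
\end{thm}

\para{Proof.} For (a) we may assume that $p:=p_*<\infty$. Fix $q>p$.

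\para{Step 1.} Take $N$ from Lemma~\ref{dual}(a) with $\e=0$. Define seminorms
$N^t_i(x)=\inf_u\|N_{\al(t)}(\xi(t))\|_p$, where $u$ is bounded and the norm is
that of $L^p(\dP_i)$. Dynamic programming gives $(N^s)^t=N^{s+t}$. By \eqref{sub},
$N^t$ therefore increases with $t$, and its kernels are constant for $t\ge t_0$,
say. Replace $N$ by $N^{t_0}$. Then \eqref{sub} still holds, and
\begin{equation}\label{ker}
N_i(x)=0\quad\Longrightarrow\quad\inf_u\|N_{\al(t)}(\xi(t))\|_p=0\ \hbox{ for all }t.
\end{equation}

\para{Step 2.} We show that $q$th moments in \eqref{free} grow exponentially. Let
$N_i(x)=1$, and write $x=x_0+x_1$ with $N_i(x_0)=0$ and $|x_1|\le C$. The system is
1-stabilizable. So there are $T$ and a bounded $K$, independent of $x$, such that
$G=N_{\al(T)}(\Psi(T)x_1)$ is uniformly bounded and $\dE_iG\le1/2$. By Taylor's
formula there is $\delta\in(0,1)$, independent of $x$ and $i$, with
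$\|1-\delta+\delta G\|_p\le1-\delta/4$.

Let $u$ be any bounded control from $x$, and put $H=N_{\al(T)}(\xi(T))$. Apply
\eqref{sub} to the control $(1-\delta)u+\delta(Kx_1+u_0)$, where $u_0$ runs through
a minimizing sequence in \eqref{ker} for $x_0$. This yields
\[
1\le\|(1-\delta)H+\delta G\|_p\le\|H-1\|_p+1-\delta/4 .
\]
The function $\psi(r)=r^q-1-\frac qp(r^p-1)$ is positive on
$[0,\infty)\setminus\{1\}$ and grows like $r^q$. Hence
$|r-1|^p\le\frac12(\delta/4)^p+C\psi(r)$. Since $\dE_iH^p\ge1$, we obtain
\[
\dE_iH^q\ge1+\dE_i\psi(H)\ge1+c,
\]
with $c>0$ independent of $x$, $i$ and $u$. Iterate this over blocks, and use
\eqref{sub} with Jensen's inequality on the last incomplete block. We get
$\dE_iN_{\al(t)}(\xi(t))^q\ge(1+c)^{\lfloor t/T\rfloor}N_i(x)^q$. So
Lemma~\ref{dual} applies with exponent $q$ and $\e=T^{-1}\log(1+c)>0$.

\para{Step 3.} The resulting functions satisfy $F_i\le C(1+|x|^q)$ and
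$\op^uF_i\ge c_1\ind_{\{i=i_0\}}$ with $c_1>0$. By irreducibility there is a vector
$\varphi$ with $(\Pi\varphi)_i=\nu_{i_0}-\ind_{\{i=i_0\}}$. Then
$\op^u(F+c_1\varphi)\ge c_1\nu_{i_0}$. Let $\tau_M$ be the first time at which
$|X|\ge M$. Dynkin's formula gives $\dE\tau_M\le CM^q$ for $M\ge1+|x|$. By the
Borel--Cantelli lemma, a.s.\ $\tau_{2^k}\le k^22^{kq}$ for all large $k$. So the
lower limit in (a) is at least $1/q$. Let $q\downarrow p_*$.

\para{Step 4.} For (b), take $p_j\in(1,p_*)$ increasing to $p_*$, and put
$\gamma_j=1/p_j+1/j$. Consider the law of Theorem~\ref{moment} for $p_j$. Summing
Markov's inequality over unit intervals and using \eqref{mom}, we find $D_j$ such
that, for all $x$ and $i$,
\[
\dP_{x,i}\bigl(|X(t)|\le D_j(|x|+(1+t)^{\gamma_j})\hbox{ for all }t\bigr)\ge1-2^{-j}.
\]
Run this law on $[s_j,s_{j+1})$, where $s_1=0$. Choose the integers $s_j$, $j\ge2$,
successively so large that $D_j\le s_j^{1/j}$ and
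$\dP_{x,i}(|X(s_j)|>s_j^{1/j})\le2^{-j}$ whenever $|x|\le j$. This is possible by
\eqref{mom} for the preceding law. By the Borel--Cantelli lemma, a.s.\ for all
large $j$,
\[
|X(t)|\le t^{1/j}\bigl(t^{1/j}+(1+t)^{\gamma_j}\bigr),\qquad s_j\le t\le s_{j+1}.
\]
Thus $\limsup\log X^*(t)/\log t\le1/p_*$, and (a) completes the proof. \qed

\begin{rem}\rm
The theorem fails at $p_*=1$. Take $A_1=\diag(0,-1)$, $B_1=(0,1)'$,
$A_{2,3}=\bigl(\begin{smallmatrix}0&\pm1\\0&-1\end{smallmatrix}\bigr)$ and
$B_2=B_3=0$. All exit rates are 1. Mode 1 leads to 2 or 3 with equal probability,
and these lead back to 1. Put $\ell_1(x)=x_1$ and $\ell_{2,3}(x)=x_1\pm x_2/2$.

Under every bounded control, $\ell_\al(\xi)$ is a martingale, so $p_*\le1$. The
feedback $u=\xi_1/2$ preserves the cone $0\le\xi_2\le\xi_1/2$. On this cone the
martingale is positive, comparable to $|\xi|$, and not constant on $[0,1]$. By
strict concavity and compactness, its moments of order $p<1$ decay exponentially.
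As the cone contains a basis, $p_*=1$.

However, with $U=0$ in \eqref{sys}, $X_2$ is an Ornstein--Uhlenbeck process, and
$\ell_\al(X)$ is a martingale whose unit increments are bounded in every $L^r$. So
$X^*(t)=O(t^{1/2+\e})$ a.s.\ for every $\e>0$.
\end{rem}

\section{Further Remarks}
We have characterized almost sure stabilizability of \eqref{sys} in general. Under
(D), we have also found the moments of order $p>1$ that can be kept bounded and,
when $p_*>1$, the optimal power of $t$. Some questions remain.
\begin{itemize}
\item Our laws use probing. We do not know the exact condition under which the
filter-based law of \cite{BDY}, which does not probe, achieves \eqref{as}.
\item The constant $\la_*$ is given by a variational formula. When it is negative,
one finite-horizon gain for each closed class certifies this. Efficient two-sided
estimates would be useful.
\item We have not determined the optimal power of $t$ when (D) fails or when
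$p_*\le1$.
\end{itemize}

\section*{Appendix A.}
We prove Lemma~\ref{excite}. We use the following result of Bougerol and Picard
\cite[Lemma 3.4]{BP}. Let $(G_k)$ be a stationary ergodic sequence of matrices with
$\dE\log^+\|G_0\|<\infty$. If $\|G_0G_{-1}\cdots G_{-k}\|\to0$ a.s., then its top
Lyapunov exponent is negative.

The reversed chain $\beta(t)=\al(-t)$ is irreducible, and $y(t)=\Gamma(0,-t)'w$
solves $\dot y=A_{\beta(t)}'y$ with $y(0)=w$. Let $H$ be either of the random
subspaces
\[
H_a=\Bigl\{w:\int_0^\infty|B_{\beta(t)}'y(t)|^2dt=0\Bigr\},\qquad
H_b=\Bigl\{w\in\cN:\int_0^\infty|y(t)|^2dt<\infty\Bigr\}.
\]
Put $f(w,i)=\dP_*(w\in H\mid\beta(0)=i)$, and let $\mathcal V_i$ be the subspace
$\{w:f(w,i)=1\}$. By the Markov property,
\[
\dP_*(w\in H\mid\beta(s),\,s\le t)\le f(y(t),\beta(t)).\tag{A.1}
\]

\para{Step 1.} There is $\delta_0>0$ such that $f(w,i)>1-\delta_0$ implies
$w\in\mathcal V_i$. Indeed, the span of $\{w:f(w,i)>1-\delta\}$ decreases as
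$\delta\downarrow0$, so it is constant for $\delta\le\delta_0$. For every such
$\delta$, a vector of this span is a combination of at most $n$ vectors with
$f>1-\delta$. It therefore has $f\ge1-n\delta$, and so $f=1$.

\para{Step 2.} Let $w\in\mathcal V_i$ and $\beta(0)=i$. By (A.1),
$y(t)\in\mathcal V_{\beta(t)}$ a.s. The event that no jump occurs gives
$e^{tA_i'}w\in\mathcal V_i$. The event $\{\beta(t)=j\}$, which has positive
probability, shows that $w$ is within $(e^{at}-1)|w|$ of $\mathcal V_j$ for every
$t>0$. So all the $\mathcal V_i$ equal one subspace $\mathcal V$, which is invariant
under every $A_i'$.

\para{Step 3.} Suppose that $\dP_*(w\in H)>0$. By L\'evy's zero--one law and (A.1),
$f(y(k),\beta(k))\to1$ a.s.\ on $\{w\in H\}$. By Step 1, $y(k)\in\mathcal V$ for
large $k$. The flow is invertible and maps $\mathcal V$ onto itself, so
$w\in\mathcal V$. Hence each $w\notin\mathcal V$ lies a.s.\ outside $H$.

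\para{Step 4.} If $H=H_a$, then $B_i'\mathcal V=0$ for all $i$. So
$\mathcal V\subset\cN$, which proves (a). If $H=H_b$, then $\mathcal V\subset\cN$.
Since $|\dot y|\le a|y|$, square integrability gives $y(t)\to0$ a.s.\ for each
$w\in\mathcal V$. Thus $\|\Gamma(0,-k)'|_{\mathcal V}\|\to0$ a.s. By the result quoted
above, $\mathcal V$ is passive. So $\mathcal V\subset\cS$, which proves (b). \qed

\section*{Appendix B.}
We prove Lemma~\ref{onestep}. For the system \eqref{free}, put
\[
V_i(x)=\inf_u\dE_i\int_0^\infty(|\xi|^p+|u|^p)\,dt .
\]
This is finite because $p<p_*$, and $V_i^{1/p}$ is a seminorm. So $V_i$ is convex,
locally Lipschitz and homogeneous of degree $p$. Constants below do not depend on
$h\le1$.

Let $|x|=1$, and take a control whose cost is at most $V_i(x)+h^2$. Before the
first jump, this control and its trajectory coincide with deterministic functions
$u^0$ and $\xi^0$. The Markov property at the earlier of $h$ and the first jump
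gives
\[
\begin{split}
V_i(x)+h^2\ge{}&e^{\pi_{ii}h}\Bigl[\int_0^h(|\xi^0|^p+|u^0|^p)\,dt+V_i(\xi^0(h))\Bigr]\\
&+\sum_{j\ne i}\pi_{ij}\int_0^he^{\pi_{ii}t}V_j(\xi^0(t))\,dt.
\end{split}\tag{B.1}
\]
Let $b^p=h^{-1}\int_0^h|u^0|^pdt$. Then $|\xi^0(t)-x|\le Ch(1+b)$ on $[0,h]$. By
convexity, $V_i(\xi^0(h))\ge V_i(x)-Ch(1+b)$. So (B.1) gives $b^p\le C(1+b)$, and
$b\le C_0$ because $p>1$.

Let $\bar u$ be the mean of $u^0$ on $[0,h]$. Then $|\bar u|\le C_0$ and
$\xi^0(h)=x+h(A_ix+B_i\bar u)+O(h^2)$. Now (B.1) yields
\[
V_i\bigl(x+h(A_ix+B_i\bar u)\bigr)+h\sum_j\pi_{ij}V_j(x)\le V_i(x)-h+Ch^2 .
\]
Under the constant control $\bar u$, the left side equals
$\dE_iV_{\al(h)}(\xi(h))+O(h^2)$. Hence \eqref{drop} holds with strict inequality for
all small $h$, uniformly in $x$. By continuity and compactness, finitely many
values of $\bar u$ suffice on the unit sphere. This gives a Borel choice of $k_i$
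there, which we extend by homogeneity. \qed

\end{document}
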